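\documentclass[]{elsarticle}
\usepackage{amsmath,amssymb}
\biboptions{sort&compress}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{frontmatter}
\title{Shear modulus versus volume relaxation in metallic glasses: calculation from elastic constants and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Structural relaxation of metallic glasses changes the shear modulus $G$ and the volume $V$ in a nearly constant ratio $K=d\ln G/d\ln V$. Values of $-44$ and $-53$ have been reported for two high-entropy glasses and attributed to interstitial-type defects. We calculate $K$ for an isotropic nonlinear elastic solid carrying an arbitrary frozen-in stress field. The calculation includes nonaffine displacements and is exact to leading order in the frozen-in strain, with a remainder bounded uniformly in the shape, concentration and arrangement of the defects. It is shown that the stress field enters through only two numbers. This gives a closed formula for $K$, sharp upper and lower bounds containing only elastic constants, and a linear relation between modulus, volume and stored energy that holds for any history. Misfit defects of interstitial and vacancy sign give the same $K$. Even spherically symmetric defects give $K\approx-30$ for plausible elastic constants. A large $|K|$ therefore does not identify interstitials. A measurement that would determine the anisotropy of the relaxing stress sources is proposed.
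\end{abstract}
\end{frontmatter}

\section{Introduction}

Annealing makes a metallic glass (MG) slightly denser and much stiffer in shear. The disproportion, noticed by Chen for the Young's modulus \cite{Chen}, is measured by the parameter $K=d\ln G/d\ln V$. Harms \textit{et al.} obtained $K\approx-25$ for a Pd-based glass \cite{Harms}, and Makarov \textit{et al.} obtained $-45$ to $-38$ for Zr-based glasses \cite{Makarov}. Khmyrov \textit{et al.} \cite{Khmyrov} found that one value of $K$ describes a glass from room temperature to the crystallization onset, in both the as-cast and preannealed states. Their values for high-entropy TiZrHfBeCu and TiZrHfBeNi are $-44$ and $-53$.

These data have been interpreted with the Interstitialcy theory \cite{Granato,Review}, in which $K=-\beta/(r_i-1)$. Here $\beta$ is the shear susceptibility and $r_i$ is the relaxation volume of a defect. Vacancy-type defects, being nearly spherical, are expected to give $K\approx-3$, so that a large $|K|$ is read as a signature of interstitials \cite{Makarov,Khmyrov}. In Ref.~\cite{Khmyrov}, however, both $\beta$ and $r_i$ come from the relaxation data. It remains to be explained what fixes $K$, and which values other defects could produce.

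Several parts of an answer are known. Zener related the volume of an internally stressed solid to its stored energy \cite{Zener}, and Holder and Granato derived the effect of defects on volume and moduli from the stress dependence of their free energy \cite{Holder}. Egami and co-workers described MGs by frozen-in stresses \cite{Egami,Srolovitz}. Closest to the present work is the elastic dipole model of Kobelev \textit{et al.} \cite{Kobelev14,Kobelev15}, which links $\beta$ to a fourth-order shear modulus. Recent studies continue to ascribe the softening to low-symmetry dipoles \cite{Afonin,Goncharova}. Nonaffine displacements caused by frozen-in stress were considered by DiDonna and Lubensky \cite{DiDonna} and, in an effective medium approximation for Gaussian disorder, by Shimada and De Giuli \cite{Shimada}. To our knowledge, neither a complete formula for $K$ valid for arbitrary stress fields nor bounds on it have been given.

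In this work we \textit{i}) calculate the leading changes of the elastic moduli for any frozen-in stress field, with an error estimate, \textit{ii}) find the exact range of $K$ allowed by given elastic constants, \textit{iii}) extend the master curves of Ref.~\cite{Khmyrov} to a relation that holds even when $K$ is not constant and \textit{iv}) show that $K$ does not distinguish inserted from removed matter.

\section{Model}

We assume that every small element of the glass, if cut out and unloaded, becomes the same isotropic elastic solid, called the matrix. The unloaded elements need not fit together, which is why the glass is stressed. Structural relaxation is a change of this misfit. The misfit stays frozen during a high-frequency modulus measurement.

Let $E$ be the logarithmic elastic strain and $E^d$ its deviator. We write $A:A'=\sum A_{ij}A'_{ij}$ and $|A|^2=\sum|A_{ij}|^2$. The free energy $w$ per unit unloaded volume is a smooth function of $\theta=\tr E$, $J=|E^d|^2$ and $D=\tr (E^d)^3$. Its most general expansion is
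\begin{equation}
w=\frac B2\theta^2+\mu J+\frac a6\theta^3+b\theta J+\frac c3D
+\frac p{24}\theta^4+\frac q2\theta^2J+r\theta D+\frac s2J^2+O(|E|^5), \label{w}
\end{equation}
where $B,\mu>0$ are the bulk and shear moduli of the matrix. We put $M=B+4\mu/3$. Third- and fourth-order constants of MGs can be measured by ultrasound under load \cite{Moduli}. They are converted to the form (\ref{w}) by writing the Green strain as $(\exp 2E-I)/2$.

The Cauchy stress is $\sigma=\exp(-\theta)\,\tau$, with $\tau=\partial w/\partial E$. At a small dilatation $\theta$ the bulk and shear moduli are therefore $B+(a-2B)\theta$ and $\mu+(b-\mu)\theta$. Their pressure derivatives are
\begin{equation}
B'=2-a/B,\qquad \mu'=(\mu-b)/B. \label{prime}
\end{equation}

A state of the glass is an elastic strain field $E=e(\mathbf x)$ in a periodic cell of any size, subject to
\begin{equation}
\operatorname{div}\sigma=0,\qquad \av{\sigma}=0,\qquad |e(\mathbf x)|\le\varepsilon, \label{state}
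\end{equation}
where $\av{\cdot}$ is the volume average and $\varepsilon$ is small. No smoothness, diluteness or particular statistics is assumed. The map $e\mapsto\sigma$ is invertible near zero, so every small divergence-free stress with zero mean defines a state. From here on, $\theta$ and $J$ refer to $e$.

The mass average $\av{\cdot}_m$ is the volume average with normalized weight $\exp(-\theta)$. The relative excess volume $\Omega$ over the same mass of unloaded matrix and the stored energy density $U$ are
\begin{equation}
1+\Omega=\av{\exp\theta}_m=\av{\exp(-\theta)}^{-1},\qquad U=\av{w(e)}_m. \label{defs}
\end{equation}

To define the moduli, we apply a macroscopic strain $\gamma$ and allow a periodic nonaffine displacement $\mathbf u$. With $F=\exp\gamma+\nabla\mathbf u$, the energy per unit initial volume of the cell is
\begin{equation}
\Phi(\gamma,\mathbf u)=\Big\langle \exp(-\theta)\;w\Big(\tfrac12\ln\big[F\exp(2e)F^T\big]\Big)\Big\rangle. \label{Phi}
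\end{equation}
Its linear part vanishes by Eq.~(\ref{state}). Let $\Phi_2$ be its quadratic part and $Q(\gamma)=\min_{\mathbf u}\Phi_2(\gamma,\mathbf u)$. The shear and bulk moduli of the glass are
\begin{equation}
G=\overline{Q(\gamma)},\qquad B_g=2Q(I/3), \label{moduli}
\end{equation}
where the bar denotes the average over traceless $\gamma$ with $|\gamma|=1$. For a macroscopically isotropic glass these are the usual moduli.

Below, the sign $\simeq$ means equality up to an error of at most $C\varepsilon\av{|e|^2}$. The constant $C$ and the admissible size of $\varepsilon$ depend only on the function $w$. All the effects to be calculated are of order $\av{|e|^2}$.

\section{Results}

We begin with the consequences of force balance. Let $\tilde e$ be the strain that corresponds to the true stress by Hooke's law, $\sigma=B(\tr\tilde e)I+2\mu\tilde e^d$. Then $|e-\tilde e|\le C|e|^2$. In any quadratic average we may thus replace $e$ by $\tilde e$, and $\av{\cdot}_m$ by $\av{\cdot}$, within the accuracy $\simeq$.

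By Eq.~(\ref{state}), the Fourier coefficient $\sigma_{\mathbf k}$ vanishes at $\mathbf k=0$ and otherwise satisfies $\sigma_{\mathbf k}\mathbf n=0$, where $\mathbf n=\mathbf k/|\mathbf k|$. Hence
\begin{equation}
\begin{gathered}
\sigma_{\mathbf k}=2\mu\,[\,h\,(I-\mathbf{nn})+\eta\,],\qquad \eta\,\mathbf n=0,\quad\tr\eta=0,\\
\tr\tilde e_{\mathbf k}=\frac{4\mu}{3B}\,h,\qquad \tilde e^d_{\mathbf k}=h\,(I/3-\mathbf{nn})+\eta,
\end{gathered}\label{modes}
\end{equation}
with one scalar amplitude $h$ and a two-component symmetric tensor $\eta$ for each $\mathbf k$. This decomposition is familiar from the theory of stress correlations \cite{Lemaitre,DeGiuli}. The harmonic energies of the two kinds of modes are, by Parseval's identity,
\begin{equation}
\begin{aligned}
U_0&=\frac{2\mu M}{3B}\sum_{\mathbf k}|h|^2=\frac{M}{24\mu B}\av{(\tr\sigma)^2},\\
U_2&=\mu\sum_{\mathbf k}|\eta|^2=\frac{1}{8\mu}\av{2|\sigma|^2-(\tr\sigma)^2}.
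\end{aligned}\label{U02}
\end{equation}
Both are non-negative, and both depend only on the variances of the local stress. Equation (\ref{modes}) also gives
\begin{equation}
X\equiv\av{\theta^2}\simeq\frac{8\mu}{3BM}U_0,\qquad Y\equiv\av{J}\simeq\frac1\mu\Big(\frac BMU_0+U_2\Big). \label{XY}
\end{equation}

Consider next the energy and the volume. From Eq.~(\ref{w}), $U\simeq BX/2+\mu Y$. The condition $\av{\tr\sigma}=0$ is equivalent to $\av{\tr\tau}_m=0$, that is, $B\av{\theta}_m\simeq-aX/2-bY$. Since $\Omega\simeq\av{\theta}_m+X/2$, we recover Zener's formula \cite{Zener}, $\Omega\simeq(B'-1)X/2+(\mu'-\mu/B)Y$. With Eq.~(\ref{XY}) these relations become
\begin{equation}
U\simeq U_0+U_2,\qquad \mu\Omega\simeq g_0U_0+g_2U_2, \label{UOm}
\end{equation}
\begin{equation}
g_2=\mu'-\frac\mu B,\qquad g_0=g_2+\frac{4\mu}{3BM}(\mu B'-B\mu'). \label{g}
\end{equation}

We turn to the shear modulus and first set $\mathbf u=0$. By the symmetric Baker--Campbell--Hausdorff formula, the argument of $w$ in Eq.~(\ref{Phi}) is
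\begin{equation}
E=e+\gamma+\tfrac13[e,[e,\gamma]]-\tfrac16[\gamma,[\gamma,e]]+\dots, \label{BCH}
\end{equation}
where the omitted terms have degree five or more. Through degree four, the three invariants of $E$ are
\[
\theta+\tr\gamma,\qquad |e^d+\gamma^d|^2+\tfrac13|[e,\gamma]|^2,\qquad \tr(e^d+\gamma^d)^3 .
\]
For traceless unit $\gamma$, the part of $w(E)$ quadratic in $\gamma$ is therefore
\[
\mu+b\theta+\frac q2\theta^2+(c+3r\theta)\tr(e^d\gamma^2)+s\big[J+2(e:\gamma)^2\big]+\frac\mu3|[e,\gamma]|^2+O(|e|^3).
\]
The deviators form a five-dimensional space, so for symmetric $A$ and $A'$
\begin{equation}
\overline{(A:\gamma)(A':\gamma)}=\tfrac15\,A^d:A'^d. \label{avg}
\end{equation}
In particular, $\overline{\gamma^2}=I/3$ and $\overline{\gamma_{ij}^2}=1/10$ for $i\ne j$. In the principal axes of $e$ this gives $\overline{|[e,\gamma]|^2}=\sum_{i\ne j}(e_i-e_j)^2/10=3J/5$. The weight $\exp(-\theta)$ in Eq.~(\ref{Phi}) produces a mass average divided by $1+\Omega$. Using $\av{\theta}_m\simeq\Omega-X/2$ and Eq.~(\ref{prime}), we obtain
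\begin{equation}
\overline{\Phi_2(\gamma,0)}\simeq\mu-B\mu'\,\Omega+\frac{q-b}2X+\frac{7s+\mu}5Y. \label{affine}
\end{equation}

It remains to minimize over $\mathbf u$. The derivative of the integrand of Eq.~(\ref{Phi}) with respect to $F$ is $\Pi=\exp(-\theta)\,\tau(E)F^{-T}$. Let $\mathbb A(e)=\partial\Pi/\partial F$ at $F=I$. Since $\av{\nabla\mathbf u}=0$,
\begin{equation}
\Phi_2(\gamma,\mathbf u)-\Phi_2(\gamma,0)=\av{\nabla\mathbf u:[\mathbb A(e)-\mathbb A(0)]\gamma}+\tfrac12\av{\nabla\mathbf u:\mathbb A(e)\nabla\mathbf u}. \label{cell}
\end{equation}
Here $[\mathbb A(e)-\mathbb A(0)]\gamma=T+O(|e|^2)$, where $T$ is the part of $\Pi$ at $F=\exp\gamma$ that is bilinear in $e$ and $\gamma$. Equation (\ref{BCH}) has no bilinear term, so $T$ can be read off from $(1-\theta)\,\tau(e+\gamma)(I-\gamma)$. With $\phi=\tr\gamma$,
\begin{equation}
\begin{aligned}
T={}&\big[(a-B)\theta\phi+2(b-c/3)\,e^d:\gamma^d\big]I+2(b-\mu)\theta\gamma^d\\
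&+2b\phi\,e^d+c\,(e^d\gamma^d+\gamma^de^d)-\sigma\gamma .
\end{aligned}\label{T}
\end{equation}
We may replace $e$ by $\tilde e$ in this expression at the same cost $O(|e|^2)$.

The tensor $\mathbb A(0)$ is that of linear elasticity. If $\parallel$ and $\perp$ denote components along and across $\mathbf n$, then
\[
\av{\nabla\mathbf u:\mathbb A(0)\nabla\mathbf u}=\sum_{\mathbf k}|\mathbf k|^2\big(M|u_\parallel|^2+\mu|\mathbf u_\perp|^2\big)\ge\mu\|\nabla\mathbf u\|^2,
\]
where $\|\cdot\|$ is the root mean square. Because $|\mathbb A(e)-\mathbb A(0)|\le C|e|$, the functional (\ref{cell}) has a minimizer for small $\varepsilon$, and it satisfies $\|\nabla\mathbf u\|\le C\|e\|$. The same is true of the simplified functional with $T$ in the first term and $\mathbb A(0)$ in the second. The two functionals differ by at most $C\varepsilon(\|e\|\,\|\nabla\mathbf u\|+\|\nabla\mathbf u\|^2)$. Their minima therefore differ by at most $C\varepsilon\av{|e|^2}$, and no constant here depends on the cell. Minimizing the simplified functional mode by mode, we find
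\begin{equation}
Q(\gamma)\simeq\Phi_2(\gamma,0)-\frac12\sum_{\mathbf k\ne0}\bigg[\frac{|(T_{\mathbf k}\mathbf n)_\parallel|^2}{M}+\frac{|(T_{\mathbf k}\mathbf n)_\perp|^2}{\mu}\bigg]. \label{NA}
\end{equation}

Take axis 3 along $\mathbf n$ and put $\mathbf v=(\gamma_{13},\gamma_{23},0)$. For traceless $\gamma$, substitution of Eq.~(\ref{modes}) into Eq.~(\ref{T}) gives
\begin{equation}
\begin{aligned}
(T_{\mathbf k}\mathbf n)_\parallel&=-2\big(b+c/3+4\mu\mu'/3\big)\,h\,\gamma_{33}+2(b-c/3)\,\eta:\gamma,\\
(T_{\mathbf k}\mathbf n)_\perp&=-\tfrac13(c+6\mu+8\mu\mu')\,h\,\mathbf v+(c-2\mu)\,\eta\mathbf v .
\end{aligned}\label{Tn}
\end{equation}
By Eq.~(\ref{avg}),
\[
\overline{\gamma_{33}^2}=\tfrac2{15},\qquad \overline{|\eta:\gamma|^2}=\tfrac15|\eta|^2,\qquad \overline{|\mathbf v|^2}=\tfrac15,\qquad \overline{|\eta\mathbf v|^2}=\tfrac1{10}|\eta|^2 .
\]
The cross terms average to zero because $\eta\mathbf n=0$ and $\tr\eta=0$. Thus the direction of $\mathbf k$ drops out, and the nonlocal sum (\ref{NA}) reduces to the two sums in Eq.~(\ref{U02}). Adding Eq.~(\ref{affine}) and using Eq.~(\ref{XY}), we arrive at the main result:
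\begin{equation}
G\simeq\mu-B\mu'\,\Omega-\chi_0U_0-\chi_2U_2, \label{main}
\end{equation}
\begin{align}
\chi_2&=-\frac{7s+\mu}{5\mu}+\frac{2(b-c/3)^2}{5\mu M}+\frac{(c-2\mu)^2}{20\mu^2}, \label{chi2}\\
\chi_0&=\frac BM\bigg[-\frac{7s+\mu}{5\mu}-\frac{4\mu(q-b)}{3B^2}+\frac{2(b+c/3+4\mu\mu'/3)^2}{5\mu M}\nonumber\\
&\hspace{5.2cm}+\frac{(c+6\mu+8\mu\mu')^2}{60\mu^2}\bigg]. \label{chi0}
\end{align}
The term $-B\mu'\Omega$ is the softening that a uniform expansion would cause. The terms containing $s$ are the counterpart of the softening in the dipole model \cite{Kobelev14,Kobelev15}. The squared terms come from the nonaffine displacements. The shape, concentration and spatial correlations of the defects enter only through $U_0$ and $U_2$.

The bulk modulus follows in the same way. For $\gamma=I/3$, the affine part is $\av{B+a\theta+p\theta^2/2+qJ}_m/(1+\Omega)$, and $T_{\mathbf k}\mathbf n=\frac43(B\mu'-\mu B')h\,\mathbf n$. Hence
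\begin{equation}
B_g\simeq B+(a-B)\Omega+\frac{p-a}2X+qY-\frac{8B(B\mu'-\mu B')^2}{3\mu M^2}U_0. \label{bulk}
\end{equation}
The constant $s$ is absent here, so a large negative $s$ lowers $G$ without lowering $B_g$.

An exactly solvable case provides a check. Take $w=\frac\mu2\tr\exp(2E)+\psi(\theta)$, for which $b=2\mu/3$, $c=2\mu$ and $s=\mu/3$. Consider equally thick layers normal to axis 3 with $\exp(2e)=\ell\operatorname{diag}(1\pm t,1\mp t,1)$ and $\mu\ell+d\psi/d\theta=0$. This state satisfies the equilibrium conditions in Eq.~(\ref{state}). Tractions remain continuous under any uniform $F$, and the mean of $\exp(2e)$ is $\ell I$. Thus $G=\mu\ell\exp(-\theta)=\mu[(1+\Omega)(1-t^2)]^{-1/3}$ exactly. To leading order $U_0=0$ and $U_2=\mu t^2/2$, so $G\simeq\mu-\mu\Omega/3+2U_2/3$. This agrees with Eqs~(\ref{main}) and (\ref{chi2}).

\section{Discussion}

\subsection{The parameter $K$ and its bounds}

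Let $g_0,g_2>0$, so that stored energy expands the solid. Consider relaxation between two states in which $U_0$ and $U_2$ do not change in opposite directions, and define
\[
f=\frac{\Delta U_2}{\Delta U_0+\Delta U_2},\qquad 0\le f\le1 .
\]
Suppose that $|\Delta U_0+\Delta U_2|$ is at least a fraction $\lambda$ of the larger of the two stored energies, with $\varepsilon\ll\lambda$. Dividing the changes given by Eqs~(\ref{main}) and (\ref{UOm}), we obtain $\Delta\ln G/\Delta\ln V=K(f)+O(\varepsilon/\lambda)$, where
\begin{equation}
K(f)=-\frac{B\mu'}{\mu}-\frac{\chi(f)}{g(f)},\qquad
\begin{aligned}\chi(f)&=(1-f)\chi_0+f\chi_2,\\ g(f)&=(1-f)g_0+fg_2.\end{aligned} \label{K}
\end{equation}
A ratio of linear functions with a positive denominator is monotonic. Therefore
\begin{equation}
\min\Big(\frac{\chi_0}{g_0},\frac{\chi_2}{g_2}\Big)\le -K(f)-\frac{B\mu'}\mu\le\max\Big(\frac{\chi_0}{g_0},\frac{\chi_2}{g_2}\Big). \label{bounds}
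\end{equation}
These bounds contain only the elastic constants of the matrix.

They cannot be narrowed. Indeed, equally thick layers normal to axis 3 with $\sigma=\pm\operatorname{diag}(y+z,\,y-z,\,0)$ form a state with $U_0\propto y^2$ and $U_2\propto z^2$. Complete relaxation of such states realizes every $f$ in $[0,1]$, with an error that vanishes with the amplitude. The energies (\ref{U02}) are additive over wave vectors, so the same $f$ is also realized by superpositions of waves with many directions.

\subsection{From master curves to a master plane}

In Ref.~\cite{Khmyrov}, the shear susceptibility is the modulus increase per released heat density. If the heat is identified with the stored energy, then $\beta=-\Delta G/\Delta U$. The change of the defect concentration is defined there as $-\Delta\ln G/\beta$, and $r_i-1$ is the slope of the volume against this quantity. It follows that $r_i-1=-\beta/K$ identically. The two master curves of that work are thus the same relation on different axes, and their agreement does not test the nature of the defects. Equations (\ref{UOm}) and (\ref{main}) give both parameters:
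\begin{equation}
\beta=\chi(f)+\frac{B\mu'}\mu\,g(f),\qquad r_i-1=g(f). \label{beta}
\end{equation}

The constancy of $K$ can be understood as well. The coefficients $\chi_i$ and $g_i$ are ratios of elastic constants. Suppose that heating only changes the unloaded density of the matrix and multiplies $w$ by a common factor. Then $G/\mu$, $\Omega$ and $U_i/\mu$ obey the same equations at every temperature. If $U_0/\mu$ and $U_2/\mu$ change in a fixed proportion, all states lie to leading order on one straight line in the coordinates $\Omega$ and $\ln(G/\mu)$, whatever the kinetics or prior annealing.

A natural proportion follows from one extra hypothesis, similar in spirit to the equipartition of atomic stresses \cite{Srolovitz}. Let the amplitudes in Eq.~(\ref{modes}) have the Boltzmann distribution for the harmonic energy at a fictive temperature, up to some cut-off wave number. Each $\mathbf k$ has one amplitude $h$ and two amplitudes $\eta$. The mean energies then satisfy $U_2=2U_0$ for every fictive temperature and cut-off, so that $f=2/3$ and
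\begin{equation}
K=-\frac{B\mu'}\mu-\frac{\chi_0+2\chi_2}{g_0+2g_2}. \label{equi}
\end{equation}
This expression has no parameter describing the defects.

A relation of the same kind holds without any hypothesis on $f$. By Eq.~(\ref{g}), $g_0\ne g_2$ whenever the pressure derivative of Poisson's ratio is nonzero. Solving Eq.~(\ref{UOm}) for $U_0$ and $U_2$ and substituting into Eq.~(\ref{main}), we get
\begin{equation}
G-\mu\simeq-\Big[B\mu'+\mu\,\frac{\chi_0-\chi_2}{g_0-g_2}\Big]\Omega-\frac{\chi_2g_0-\chi_0g_2}{g_0-g_2}\,U. \label{plane}
\end{equation}
All states of the model therefore lie on a single \textit{master plane} in the space $(\Omega,U,G)$, whether they were prepared by quenching, annealing or deformation. This remains true when $K$ varies along the path, or when $U_0$ and $U_2$ change in opposite directions. A master curve is one line in this plane.

\subsection{What the parameter $K$ says about defects}

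Let the defects be small regions with a spherically symmetric profile and a misfit strain $\Lambda$, and let $\sigma$ be their linear elastic stress \cite{Eshelby}. A positive $\tr\Lambda$ describes inserted matter. A negative $\tr\Lambda$ describes matter that has been removed, with the hole closed up, i.e. a collapsed vacancy. These are the centres of compression and tension of Ref.~\cite{Egami}.

The Fourier coefficient of a compatible strain has no components within the plane normal to $\mathbf n$. The in-plane block of $\tilde e_{\mathbf k}$ is therefore minus that of the misfit. By Eq.~(\ref{modes}), this block has trace $2Mh/3B$ and traceless part $\eta$. Up to a common form factor, $h=-(3B/2M)(\tr\Lambda-\mathbf n\cdot\Lambda\mathbf n)$, and $-\eta$ is the traceless part of the in-plane block of $\Lambda$. Averaging over orientations of $\Lambda$, as in Eq.~(\ref{avg}), replaces $(\tr\Lambda-\mathbf n\cdot\Lambda\mathbf n)^2$ by $\frac49(\tr\Lambda)^2+\frac2{15}|\Lambda^d|^2$ and $|\eta|^2$ by $\frac25|\Lambda^d|^2$. For independent uniformly distributed positions the mean energies of the defects add, and
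\begin{equation}
f=\frac{6M|\Lambda^d|^2}{(6M+3B)|\Lambda^d|^2+10B(\tr\Lambda)^2}. \label{f}
\end{equation}
Pure shear dipoles have $f=2M/(2M+B)$. Spherical defects ($\Lambda^d=0$) have $\eta=0$, and hence $f=0$, in any arrangement.

Two conclusions follow. First, the replacement $\Lambda\to-\Lambda$ reverses $\sigma$ and leaves $U_0$ and $U_2$ unchanged. Interstitial-like and vacancy-like misfits thus give \textit{the same} $K$, $\beta$ and $r_i-1$ to leading order. Second, spherical symmetry does not suppress the softening, since $s$ enters $\chi_0$ as well as $\chi_2$. The reason is that the matrix around a spherical misfit is in a state of shear.

To show the magnitudes, we use a model matrix with $\mu/B=0.3$, $B'=4$ and $\mu'$ between 0.6 and 1. These are round values assumed to be representative of Zr-based MGs, not measurements on the alloys of Ref.~\cite{Khmyrov}. We set $c=0$ and $q=b^2/\mu$, the latter corresponding to a shear modulus that varies as a power of the volume. As in Granato's estimate of $\beta$ \cite{Granato}, the shear anharmonicity is taken from Frenkel's sinusoidal law \cite{Frenkel}. For $E=\operatorname{diag}(x/2,-x/2,0)$, Eq.~(\ref{w}) gives $w=\mu x^2/2+sx^4/8+\dots$, and comparison with $\mu(1-\cos2\pi x)/4\pi^2$ yields $s=-4\pi^2\mu/3\approx-13.2\mu$.

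For example, $\mu'=0.7$ gives $g_0=0.543$, $g_2=0.4$, $\chi_0=14.4$ and $\chi_2=18.6$. The results are listed in Table~\ref{tab}. They are comparable with the reported $K=-25$ to $-53$ \cite{Harms,Makarov,Khmyrov}, $\beta=13$ to 25 \cite{Goncharova} and $r_i-1=0.43$ to 0.45 \cite{Khmyrov}. In these matrices every $f$ gives $|K|>20$, and spherical defects give about ten times the value $-3$ expected in Refs~\cite{Makarov,Khmyrov}.

\begin{table}[t]
\centering
\caption{Leading-order values from Eqs~(\ref{K}) and (\ref{beta}) for the model matrix described in the text. $K(0)$ applies to spherical defects of either sign. The last two columns refer to $f=2/3$.}\label{tab}
\begin{tabular}{cccccc}
\hline
$\mu'$ & $K(0)$ & $K(2/3)$ & $K(1)$ & $\beta$ & $r_i-1$\\
\hline
0.6 & $-32$ & $-50$ & $-64$ & 17.8 & 0.36\\
0.7 & $-29$ & $-41$ & $-49$ & 18.2 & 0.45\\
0.8 & $-26$ & $-35$ & $-40$ & 18.7 & 0.54\\
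1.0 & $-23$ & $-28$ & $-30$ & 19.9 & 0.72\\
\hline
\end{tabular}
\end{table}

The numbers of Ref.~\cite{Khmyrov} can even be reproduced with collapsed spherical vacancies alone. Put $f=0$ and adjust only $\mu'$ and $s$. The choice $\mu'=0.57$, $s=-18.1\mu$ gives $K=-44$, $\beta=20$ and $r_i=1.45$, as found for TiZrHfBeCu. The choice $\mu'=0.542$, $s=-21.2\mu$ gives $K=-53$, $\beta=23$ and $r_i=1.43$, as found for TiZrHfBeNi. These fits are not evidence for such vacancies. They show that the three numbers do not determine the type of defect.

What can be determined is $f$. Once $\mu'$ and $B'$ are measured under pressure, Eq.~(\ref{beta}) gives
\begin{equation}
f=\frac{g_0-(r_i-1)}{g_0-g_2}, \label{test}
\end{equation}
with no fourth-order constants. Equation (\ref{f}) then gives the anisotropy $|\Lambda^d|/|\tr\Lambda|$ of the defects. For $r_i=1.45$, $\mu/B=0.3$ and $B'=4$, the condition $0\le f\le1$ requires $0.57\le\mu'\le0.75$. Spherical defects correspond to $\mu'=0.57$ and equipartition to $\mu'=0.70$.

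Two limitations should be kept in mind. First, the formulas are asymptotic, and we have not evaluated the constant $C$. A modulus change of 6\% with $\beta=20$ means $|\Delta U|/\mu=0.003$, so the frozen-in strains in real MGs are at least about 0.05. Higher-order terms, including those odd in $\sigma$, may then be appreciable, and the numerical comparison above is only indicative. Second, the model excludes open cavities and defect cores with an elastic law of their own. Dilute open spherical pores give $K\approx-2$ \cite{Mackenzie}, so the measured $K$ still argues against them as the main source of relaxation. Nor do our results exclude interstitials. They show that interstitials are not required by the value of $K$.

\section{Conclusions}

We calculated the volume, stored energy and elastic moduli of an isotropic nonlinear solid with arbitrary frozen-in stress. The results hold to leading order in the strain, with a remainder bounded independently of the microstructure.

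1. All these quantities depend on the stress field only through the two energies of Eq.~(\ref{U02}). The shear modulus, including its nonaffine part, is given by Eqs~(\ref{main})--(\ref{chi0}).

2. When the two energies relax in the same direction, $K=d\ln G/d\ln V$ is given by Eq.~(\ref{K}) and obeys the sharp bounds (\ref{bounds}), which contain only elastic constants. The shear susceptibility and relaxation volume follow from the same constants. Plausible values of the constants give the observed magnitudes.

3. A linear master curve results when the two energies change in a fixed proportion. For any history, modulus, volume and energy lie on the master plane (\ref{plane}).

4. Misfits of interstitial and vacancy sign give the same $K$, and spherical defects can give the values measured in high-entropy glasses. A large $|K|$ is thus not a signature of interstitials. Adding the pressure derivatives of the moduli to the existing data would determine the anisotropy of the relaxing defects through Eq.~(\ref{test}).

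\end{document}
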